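\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, theorem, latexsym}

\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ab}{{\bf A}}
\newcommand{\Xb}{{\bf X}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{\bf On the magnetic characterization of spectral minimal partitions:}
\centerline{\bf an elementary proof.}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Om$ be a bounded planar domain, and let $\mathfrak L_k(\Om)$ be the infimum, over all choices of $k$ disjoint subdomains, of the largest of their Dirichlet ground state energies. Helffer and Hoffmann-Ostenhof showed that $\mathfrak L_k(\Om)$ is the lowest energy at which an Aharonov-Bohm Hamiltonian with half-integer fluxes has a suitably real eigenfunction with $k$ nodal domains. Their proof rests on the regularity theory of minimal partitions. We give a short proof which uses only textbook facts. The main point is that the Hopf differential $\Psi$ of a minimizer, formed after division by a cosine, satisfies $|\dbar\Psi|\le C|\Psi|$. No regularity of $\pa\Om$ is needed.
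\end{abstract}
{\bf Keywords:} minimal partitions, nodal domains, Aharonov-Bohm Hamiltonians, Hopf differential.\\
{\bf AMS Subject classification:} 35B05, 35P15, 49Q10.

\section{Introduction}
\subsection{Main definitions}

Throughout, $\Om\subset\mathbb R^2=\mathbb C$ is a bounded connected open set. The bounded components of its complement are called {\bf holes}. We assume that there are finitely many of them, possibly none, and that each has non-empty interior. We write $z=x+\ii y$, $\pa=\frac12(\pa_x-\ii\pa_y)$ and $\dbar=\frac12(\pa_x+\ii\pa_y)$.

For a non-empty open set $D\subset\Om$, let $\lambda(D)$ be the minimum of the Rayleigh quotient $\|\nabla f\|_2^2/\|f\|_2^2$ on $H^1_0(D)\setminus\{0\}$. Elements of $H_0^1(D)$ are extended by zero.

\begin{definition}~\\
A {\bf $k$-partition} of $\Om$ is a family $\mathcal D=(D_1,\dots,D_k)$ of disjoint, non-empty, connected open subsets. We put
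\[
\Lambda(\mathcal D)=\max_i\lambda(D_i)\,,\qquad \mathfrak L_k(\Om)=\inf_{\mathcal D}\Lambda(\mathcal D)\,,
\]
and say that $\mathcal D$ is {\bf minimal} when it attains this infimum.
\end{definition}

\subsection{Motivation and outlook}

Minimal partitions are in general not nodal partitions of the Laplacian, since an odd number of domains may meet at a point. Helffer and Hoffmann-Ostenhof \cite{HH}, settling a conjecture made in \cite{BH}, proved that they become nodal when a magnetic flux $\pi$ is placed at suitable points. This expresses $\mathfrak L_k(\Om)$ as an infimum of magnetic eigenvalues over the number and the position of the poles. The precise statement is Theorem \ref{main} below.

The argument in \cite{HH} is brief because it starts from a deep result. There is a minimal partition bounded by finitely many arcs, regular up to $\pa\Om$, whose ground states match across these arcs. This is due to Conti, Terracini and Verzini \cite{CTV1,CTV2} and to Helffer, Hoffmann-Ostenhof and Terracini \cite{HHOT}. It is obtained from systems of differential inequalities, monotonicity formulas, a blow-up analysis and a separate study of the boundary, which in \cite{HHOT} is piecewise $C^{1,\alpha}$ with an interior cone condition. As far as we know, later treatments, such as the homological one in \cite{BCCM}, also rely on this theory.

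Our aim is to prove the theorem without it. In Section \ref{S2} we minimize over $k$-tuples of functions with disjoint supports. If $E$ is the minimal value, a first variation gives two identities for a weighted sum $u$ of the minimizers. We observe that they combine into
\begin{equation}\label{key}
\dbar\Psi=\sqrt E\,\tan(\sqrt E\,x)\,|\Psi|\,,\qquad
\Psi=\big(h\,\pa(u/h)\big)^2,\quad h=\cos(\sqrt E\,x)\,.
\end{equation}
So $\Psi$ is locally a holomorphic function times a continuous factor without zeros. This one fact gives the Lipschitz bound, unique continuation and the matching of the ground states. In Section \ref{S3} it shows, together with planarity, that $u$ is locally the modulus of a solution of $-\Delta v=Ev$ outside a finite set. Section \ref{S4} recalls the magnetic operators. In Section \ref{S5} the poles are read off from the monodromy of $v$.

Several ingredients are borrowed. The formulation with disjoint supports is that of \cite{CTV1,CTV2}. Identities like \eqref{id} underlie the regularity theorem of Tavares and Terracini \cite{TT}, which proceeds by Almgren's monotonicity formula. For harmonic maps to graphs the Hopf differential is holomorphic \cite{W}, and Lanzara, Montefusco, Nesi and Spadaro \cite{LMNS} used this for segregated harmonic functions. Closest to Section \ref{S2} is the work of Cen \cite{Cen} on sums of eigenvalues. There $(\pa u)^2$ and the analogues of \eqref{id} give a gradient bound, while the interface is described by appeal to \cite{TT}. Lemma \ref{restr} is standard; it also appears in \cite{Cen}, with a connectedness argument similar to ours. Division by a positive solution is a classical device, and the passage from \eqref{key} to a holomorphic function is the similarity principle of Carleman, Bers and Vekua \cite{V}. The count of singular points by planar topology and the scheme of Section \ref{S5} follow \cite{HH}. What we believe to be new is \eqref{key} for minimal partitions, and its use in place of the regularity theory.

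\section{Basic properties of minimizing families}\label{S2}

Call a family $(u_1,\dots,u_k)$ in $H^1_0(\Om)\setminus\{0\}$ {\bf admissible} if $u_i\ge0$ and $u_iu_j=0$ a.e.\ for $i\ne j$. Let
\[
E=\inf\,\max_i\frac{\|\nabla u_i\|_2^2}{\|u_i\|_2^2}\,,\qquad
Q(f)=\int_\Om\big(|\nabla f|^2-Ef^2\big)\,,
\]
the infimum being over admissible families. Ground states of a $k$-partition are admissible, so
\begin{equation}\label{EL}
0<E\le\mathfrak L_k(\Om)\,.
\end{equation}
The infimum is attained. Indeed, by Rellich's theorem an $L^2$-normalized minimizing sequence has a subsequence converging weakly in $H_0^1$, strongly in $L^2$ and almost everywhere.

An admissible family is {\bf minimizing} exactly when all $Q(u_i)\le0$, and no admissible family has all $Q(u_i)<0$. By a {\bf solution} we mean a real solution of $-\Delta v=Ev$. Weak solutions are real-analytic, and an isolated singularity of a bounded solution is removable. We also recall that $\nabla f=0$ a.e.\ on $\{f=0\}$ for $f\in H^1$.

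\begin{proposition}\label{var}~\\
For every minimizing family there are numbers $a_i\ge0$, not all zero, with $a_i=0$ whenever $Q(u_i)<0$, such that $u=\sum a_iu_i$ satisfies, as distributions in $\Om$,
\begin{equation}\label{id}
\pa\dbar(u^2)=2|\pa u|^2-\frac E2\,u^2\,,\qquad
\dbar\big((\pa u)^2\big)=-\frac E4\,\pa(u^2)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\in C_0^\infty(\Om;\mathbb R)$ and $\xi\in C_0^\infty(\Om;\mathbb C)$. For small $t$, the map
\[
f\mapsto f^t=\big((1+t\varphi)f\big)\circ({\rm id}+t\xi)^{-1}
\]
preserves admissibility. Changing variables, one sees that $Q(f^t)$ is smooth in $t$, with derivative at $t=0$
\[
\delta(f)=\int\Big(2\varphi\,(|\nabla f|^2-Ef^2)+\nabla\varphi\cdot\nabla(f^2)\Big)
-\Rea\int\Big(8(\pa f)^2\,\dbar\xi+2Ef^2\,\pa\xi\Big).
\]
The last term is $\int\big((|\nabla f|^2-Ef^2)\operatorname{div}\xi-2\nabla f\cdot D\xi\,\nabla f\big)$ in complex notation.

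Let $I=\{i: Q(u_i)=0\}$, which is not empty. As $(\varphi,\xi)$ varies, the vectors $(\delta(u_i))_{i\in I}$ form a linear subspace of $\mathbb R^I$. It misses the cone $(-\infty,0)^I$, since otherwise all $Q(u_i^t)$ would be negative for small $t>0$. Separating these two convex sets, we find a non-zero vector $(a_i^2)_{i\in I}$, with $a_i\ge0$, orthogonal to the subspace. Put $a_i=0$ for $i\notin I$. Cross terms vanish because $u_iu_j=0$, so $\delta(u)=\sum a_i^2\,\delta(u_i)=0$ for all $\varphi$ and $\xi$. This is \eqref{id}.
\end{proof}

Given $p\in\Om$, take $p$ as the origin and let $U\Subset\Om$ be a disk centered at $p$ of radius less than $\pi/(2\sqrt E)$. Then $h>0$ on $\overline U$, and \eqref{key} defines $\Psi\in L^1(U)$.

\begin{lemma}\label{hopf}~\\
We have $\Psi=e^sF$ a.e.\ in $U$, with $s$ continuous and $F$ holomorphic.
\end{lemma}

\begin{proof}
Put $\rho=u^2$ and $\beta=\pa h/h=-\frac12\sqrt E\tan(\sqrt E\,x)$. The function $\beta$ is real and smooth, $\dbar\beta=-(\frac E4+\beta^2)$, and
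\[
\Psi=(\pa u-\beta u)^2=(\pa u)^2-\beta\,\pa\rho+\beta^2\rho\,.
\]
By \eqref{id},
\begin{align*}
\dbar\Psi&=-\tfrac E4\pa\rho+(\tfrac E4+\beta^2)\pa\rho-\beta\big(2|\pa u|^2-\tfrac E2\rho\big)-2\beta(\tfrac E4+\beta^2)\rho+\beta^2\dbar\rho\\
&=-2\beta\Big(|\pa u|^2-\tfrac\beta2(\pa\rho+\dbar\rho)+\beta^2\rho\Big)=-2\beta\,|\Psi|\,,
\end{align*}
which is \eqref{key}. Thus $\dbar\Psi=b\Psi$ with $b$ bounded. Extend $b$ by zero outside $U$. Then $s=\frac1{\pi z}*b$ is continuous and $\dbar s=b$. If $s_n$ and $b_n$ are mollifications of $s$ and $b$, dominated convergence gives
\[
\dbar(e^{-s_n}\Psi)=e^{-s_n}(b-b_n)\Psi\longrightarrow0\quad\mbox{in }L^1(U)\,.
\]
Since $s_n\to s$ uniformly on $U$, Weyl's lemma shows that $e^{-s}\Psi$ is holomorphic.
\end{proof}

The next lemma is the one behind Courant's nodal theorem.

\begin{lemma}\label{restr}~\\
Let $O$ be a bounded open set, let $f\in H_0^1(O)$ be non-negative and locally Lipschitz, and let $D$ be a component of $\{f>0\}$. Then $f1_D\in H^1_0(D)$. In particular, if $-\Delta f=\mu f$ in $D$, the Rayleigh quotient of $f1_D$ is $\mu$.
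\end{lemma}

\begin{proof}
Let $f_n\in C_0^\infty(O)$ tend to $f$ in $H^1$. The functions $1_D\min\big(f_n^+,(f-\frac1n)^+\big)$ are Lipschitz with compact support in $D$. They are bounded in $H^1$ and tend to $f1_D$ in $L^2$, so $f1_D\in H_0^1(D)$. For the last claim, test the equation with $f1_D$.
\end{proof}

\begin{proposition}\label{basic}~\\
Every minimizing family has the following properties.\\
(i) We have $\sum u_i>0$ a.e. For each $i$, $a_i>0$, $Q(u_i)=0$ and $u_i$ is locally Lipschitz.\\
(ii) The function $u_i$ is a solution in any open subset of $\Om$ on which all the other $u_j$ vanish.\\
(iii) The disjoint open sets $D_i=\{u_i>0\}$ are connected, and $u_i\in H_0^1(D_i)$.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{hopf}, $\nabla(u/h)$ is locally bounded in $U$, so $u$ is locally Lipschitz. If $u$ vanishes on a subset of $U$ of positive measure, so does $F$. Then $F\equiv0$, $u/h$ is constant and $u\equiv0$ in $U$. Hence every point has a neighborhood in which either $u\equiv0$ or $u>0$ a.e. As $\Om$ is connected and $u\not\equiv0$, we get $u>0$ a.e.\ in $\Om$.

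If $a_i$ were zero, $u$ would vanish a.e.\ on $\{u_i>0\}$. So $a_i>0$, and therefore $Q(u_i)=0$. Finally $a_i|\nabla u_i|\le|\nabla u|$ a.e.

(ii) Let $\varphi$ be a real test function in such a set. For small $t$, replacing $u_i$ by $|u_i+t\varphi|$ gives an admissible family. If $Q(u_i+t\varphi)<0$, this family would be minimizing and would violate (i). So $Q(u_i+t\varphi)$ is minimal at $t=0$, which is the equation.

(iii) Let $D$ be a component of $D_i$. By (ii) and Lemma \ref{restr}, $u_i1_D\in H_0^1(D)$ and $Q(u_i1_D)=0$. Replacing $u_i$ by $u_i1_D$ gives a minimizing family which vanishes on the open set $D_i\setminus D$. By (i), this set is empty.
\end{proof}

\section{The singular points of the partition}\label{S3}

Fix a minimizing family and replace $u_i$ by $a_iu_i$, so that $u=\sum u_i$. The $D_i$ are the components of $\{u>0\}$, and $u$ is a solution in each of them. Let $S$ be the set of points of $\Om$ lying in the closure of at least three $D_i$. Note that $u=0$ on $S$.

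Let $p\in\Om$ be a zero of $u$, and keep the notation of Lemma \ref{hopf}. Then $F\not\equiv0$, since otherwise $u/h$ would be constant, hence zero, in $U$. Shrinking $U$, we may write
\begin{equation}\label{loc}
\Psi(z)=z^nG(z)\,,\qquad \Rea\frac{G(z)}{G(z')}>0\quad\mbox{for all }z,z'\in U\,,
\end{equation}
where $n\ge0$ is an integer and $G$ is continuous without zeros.

\begin{lemma}\label{root}~\\
On each convex open set $W\subset U\setminus\{p\}$ there is a real function $w\in C^1(W)$ such that $u=h|w|$ and $h^2(\pa w)^2=\Psi$.
\end{lemma}

\begin{proof}
Let $g$ be a continuous square root of $\Psi$ in $W$; it has no zeros. Where $u>0$, $u$ is smooth, so $h\,\pa(u/h)=\sigma g$ with a locally constant sign $\sigma$. Put $w=\sigma u/h$ there, and $w=0$ where $u=0$. A segment joining two points with different signs contains a zero of $u$. Hence $w$ is locally Lipschitz, like $u/h$. Since $u>0$ a.e., we have $\pa w=g/h$ a.e. The right-hand side is continuous and $w$ is real, so $w\in C^1$.
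\end{proof}

\begin{proposition}\label{two}~\\
Near each point $p\in\Om\setminus S$ we have $u=|v|$ for some solution $v$.
\end{proposition}

\begin{proof}
If $p$ lies in the closure of only one domain, use Proposition \ref{basic}(ii). Otherwise $u(p)=0$, and we may shrink $U$ so that it meets just two domains $D_i$ and $D_j$. Put $v=u_i-u_j$. This is a solution in $U\cap\{u>0\}$.

Let $q\in U\setminus\{p\}$ be a zero of $u$. Near $q$, Lemma \ref{root} gives $u=h|w|$ with $\nabla w(q)\ne0$. So $\{u=0\}$ is a $C^1$ arc, cutting a small neighborhood of $q$ into two connected sides $\{\pm w>0\}$. Each side lies in $D_i$ or in $D_j$. If both lay in the same domain, $h|w|$ would be smooth at $q$ by Proposition \ref{basic}(ii), which it is not. Therefore $v=\pm hw$ is $C^1$ near $q$, and Green's formula on the two sides shows that $v$ is a solution across the arc.

Thus $v$ is a continuous function in $U$ and a solution in $U\setminus\{p\}$, hence a solution in $U$.
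\end{proof}

\begin{proposition}\label{finite}~\\
The set $S$ is finite, with at most $\max(0,2k-4)$ points.
\end{proposition}

\begin{proof}
We first show that any $p\in\Om\cap\pa D_i$ is the end of a segment $(p,q]\subset D_i$. Take a circle in $U$, centered at $p$, which meets $D_i$. Let $q\in D_i$ maximize $u_i/h$ on it, and apply Lemma \ref{root} in the half-disk $\{z\in U:\Rea(z\bar q)>0\}$. In polar coordinates,
\[
(rw_r-\ii w_\theta)^2=(2z\,\pa w)^2=4h^{-2}z^{n+2}G(z)\,.
\]
At $q$ we have $w_\theta=0$, so $q^{n+2}G(q)$ is real and positive. By \eqref{loc}, the right-hand side then has positive real part along $(p,q]$, so $w_r\neq0$ there. As $w$ tends to $0$ at $p$, it has no zero on $(p,q]$. This segment therefore lies in $D_i$.

Now take $N\ge1$ points of $S$. From each of them draw such segments into three different domains. In each $D_i$, join the segments by polygonal paths, which is possible since $D_i$ is connected. We obtain a finite plane graph. Contracting its part inside each $D_i$ to a single vertex, we get a simple bipartite planar graph with $3N$ edges and $N+k$ vertices, counting one vertex for each domain. A simple bipartite planar graph with $\nu\ge3$ vertices has at most $2\nu-4$ edges. Hence $3N\le2(N+k)-4$, that is, $N\le2k-4$.
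\end{proof}

\section{The Aharonov-Bohm operators}\label{S4}

We use the setting of \cite{HHOO,HH}. A {\bf configuration} $\Xb=(X_1,\dots,X_\ell)$, $\ell\ge0$, consists of distinct poles, each lying in $\Om$ or in the interior of a hole, with at most one pole in each hole. Put
\[
\dot\Om_\Xb=\Om\setminus\Xb\,,\qquad \phi=\sum_{j=1}^\ell\arg(z-X_j)\,,\qquad \Ab=\tfrac12\nabla\phi\,.
\]
The function $\phi$ is multivalued, while $\Ab$ and $e^{\ii\phi}$ are smooth in $\dot\Om_\Xb$. Along a closed path $\gamma$, the function $e^{\ii\phi/2}$ is multiplied by
\begin{equation}\label{mono}
(-1)^{\sum_j\ind(\gamma,X_j)}\,,
\end{equation}
where $\ind$ is the winding number.

The Aharonov-Bohm Hamiltonian $H_\Xb$ is the Friedrichs extension of $(-\ii\nabla-\Ab)^2$ on $C_0^\infty(\dot\Om_\Xb)$. Its eigenfunctions with eigenvalue $\mu$ are the non-zero elements of the form domain satisfying $(-\ii\nabla-\Ab)^2\psi=\mu\psi$ in $\dot\Om_\Xb$. A function is {\bf $K_\Xb$-real} if $e^{\ii\phi}\bar\psi=\psi$. For a local branch of $\phi$,
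\begin{equation}\label{gauge}
(-\ii\nabla-\Ab)(e^{\ii\phi/2}v)=-\ii\,e^{\ii\phi/2}\,\nabla v\,.
\end{equation}
So $\psi$ is $K_\Xb$-real and satisfies the above equation exactly when, locally, $\psi=e^{\ii\phi/2}v$ with $v$ real and $-\Delta v=\mu v$.

The {\bf nodal domains} of a $K_\Xb$-real eigenfunction $\psi$ are the components of $\{\psi\ne0\}$ in $\dot\Om_\Xb$. (A pole in $\Om$ is always a limit of zeros, since $v$ changes sign around it.) Let $L_k(\dot\Om_\Xb)$ be the lowest eigenvalue having a $K_\Xb$-real eigenfunction with $k$ nodal domains, or $+\infty$ if there is none.

\section{The magnetic characterization}\label{S5}

We can now prove Theorem 5.1 of \cite{HH}, which is stated there for piecewise $C^1$ boundaries.

\begin{theorem}\label{main}~\\
Let $\Om\subset\mathbb R^2$ be a bounded domain with finitely many holes, each with non-empty interior. Then, for every $k\ge1$,
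\begin{equation}\label{magL}
\mathfrak L_k(\Om)=\inf_{\ell\ge0}\ \inf_{X_1,\dots,X_\ell}L_k(\dot\Om_\Xb)\,,
\end{equation}
where $\Xb$ runs over all configurations. The infimum is attained by a configuration with at most $\max(0,2k-4)$ poles in $\Om$.
\end{theorem}

\noindent{\bf Step 1}: $L_k(\dot\Om_\Xb)\le\mathfrak L_k(\Om)$ for some $\Xb$.\\
Let $u$, $D_i$ and $S$ be as in Section \ref{S3}. The local solutions $v$ of Proposition \ref{two} are analytic, not identically zero, and satisfy $v^2=u^2$. They are therefore unique up to sign on connected sets, and can be continued along every path in $\Om\setminus S$. Continuation along a closed path $\gamma$ multiplies $v$ by a sign $\chi(\gamma)$. This defines a homomorphism $\chi:H_1(\Om\setminus S;\mathbb Z)\to\{\pm1\}$.

We use the following standard fact \cite[Chapter 9]{F}. Let the complement of a bounded planar domain $O$ have $N<\infty$ bounded components, and choose a point in each. Then the winding numbers around these points give an isomorphism of $H_1(O;\mathbb Z)$ onto $\mathbb Z^N$.

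By Proposition \ref{finite}, this applies to $O=\Om\setminus S$, with the points of $S$ and one interior point of each hole. Let $\Xb$ consist of those points for which $\chi=-1$ on the corresponding generator. Then $\chi(\gamma)$ equals \eqref{mono} for every $\gamma$, so that
\[
\psi=e^{\ii\phi/2}\,v
\]
is single-valued in $\Om\setminus S$. Near a point of $S\setminus\Xb$, the function $e^{\ii\phi/2}$ has a smooth branch. Hence $v$ is single-valued and bounded there, and its singularity is removable. So $\psi$ is $K_\Xb$-real, $|\psi|=u$, and $(-\ii\nabla-\Ab)^2\psi=E\psi$ in $\dot\Om_\Xb$.

It remains to see that $\psi$ is in the form domain. In $D_i$, the function $\epsilon_i=\psi/u$ is locally $\pm e^{\ii\phi/2}$. By \eqref{gauge}, multiplication by $\epsilon_i$ maps $C_0^\infty(D_i)$ into $C_0^\infty(\dot\Om_\Xb)$ and turns the $H^1$ norm into the form norm. Since $u_i\in H_0^1(D_i)$, the sum $\psi=\sum\epsilon_iu_i$ belongs to the form domain.

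Thus $\psi$ is a $K_\Xb$-real eigenfunction with eigenvalue $E$ and nodal domains $D_1,\dots,D_k$. By \eqref{EL}, $L_k(\dot\Om_\Xb)\le E\le\mathfrak L_k(\Om)$. The poles in $\Om$ belong to $S$, which gives the bound on their number.
\medskip

\noindent{\bf Step 2}: $L_k(\dot\Om_\Xb)\ge\mathfrak L_k(\Om)$ for every $\Xb$.\\
Let $\psi$ be a $K_\Xb$-real eigenfunction with eigenvalue $\mu$ and $k$ nodal domains. The function $|\psi|$ is locally Lipschitz in $\dot\Om_\Xb$. It belongs to $H_0^1(\dot\Om_\Xb)$, as one sees by applying the diamagnetic inequality $|\nabla|f||\le|(-\ii\nabla-\Ab)f|$ to test functions approximating $\psi$. In a nodal domain $D$ we have locally $|\psi|=\pm v$, so $-\Delta|\psi|=\mu|\psi|$. Lemma \ref{restr} gives $\lambda(D)\le\mu$. The nodal domains form a $k$-partition, and so $\mathfrak L_k(\Om)\le\mu$.\hfill$\Box$

\paragraph{Example}~\\
In the unit disk, the partition into three equal sectors is minimal, by a recent theorem of Sundqvist \cite{S}. Up to rotation and a constant factor, $u=J_{3/2}(\sqrt E\,r)\,|\cos(3\theta/2)|$. Here $\Psi$ has a simple zero at the center, and Step 1 puts a single pole there.

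\begin{remark}~\\
The two steps give $E=\mathfrak L_k(\Om)$ and show that $(D_1,\dots,D_k)$ is minimal. So the existence of minimal partitions is part of the conclusion. Conversely, the ground states of any minimal partition form a minimizing family. Hence every minimal partition agrees, up to null sets, with the nodal partition of an Aharonov-Bohm eigenfunction.
\end{remark}

\begin{remark}~\\
The bound $2k-4$ is that of \cite[Remark 5.3]{HH}, obtained there for simply connected domains. Our argument says nothing about how the nodal arcs meet $\pa\Om$. This information, which \cite{HHOT} provides for regular boundaries, is not needed for \eqref{magL}.
\end{remark}

\end{document}
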